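\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\so}{\mathrm{o}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\title{Fluctuations of Cyclic Urns via Independent Draws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cyclic urn with $m$ types, each draw of a ball of type $j$ adds one ball of
type $j+1 \bmod m$. M\"uller and Neininger showed that the composition vector is
asymptotically normal once its mean and finitely many random periodic terms are
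subtracted. The scale is $\sqrt{n\log n}$ if $6$ divides $m$ and $\sqrt n$
otherwise.

We give a short proof of this result. The draws from the urn are coupled with
independent uniform types, and the residual is shown to be, up to an error
negligible in $\mathrm{L}_2$, a sum of independent vectors with explicit weights.
Lindeberg's theorem then gives the limit law, and the covariance matrix follows
from the orthogonality of the characters of the cyclic group. One argument covers
all $m$ and all eigenspaces, and includes the convergence of all moments.
\end{abstract}

\noindent
\textbf{MSC2020:} 60F05, 60C05, 60J10.

\section{Introduction and result}\label{sec1}

Fix $m\ge 2$ and consider an urn whose balls have types $0,\ldots,m-1$, read
modulo $m$. At time $0$ it holds a single ball, of type $0$. A step consists of
picking one of the balls uniformly at random, leaving it in the urn, and adding a
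ball of the next type. Let $R_n=(R_{n,0},\ldots,R_{n,m-1})^t$ count the $n+1$
balls present after $n$ steps by type. With $\omega:=\exp(2\pi\mathrm{i}/m)$ we put
\[
\lambda_k:=\Re(\omega^k),\qquad
v_k:=\frac1m\left(1,\omega^{-k},\ldots,\omega^{-(m-1)k}\right)^t,
\qquad 0\le k\le m-1 .
\]

For $m\le 6$ the vector $R_n$ obeys a central limit theorem, see Freedman
\cite{Fr65} for $m=2$ and Janson \cite{Ja04,Ja06}. From $m=7$ on, $R_n-\E[R_n]$
is dominated by a random term of order $n^{\lambda_1}$ which oscillates in
$\log n$, see \cite{Ja04,Ja06,Po08}. M\"uller and Neininger \cite{MN18} found the
fluctuations that remain when all such terms are removed. Their result consists of
the following two theorems, in which $r:=\lfloor (m-1)/6\rfloor$, the conjugate
transpose of $v$ is $v^*$, and $\dto$ stands for convergence in distribution as
$n\to\infty$.

\begin{thm}\label{thm1}
If $6\nmid m$, then for suitable complex random variables $\Xi_1,\ldots,\Xi_r$,
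\[
\frac{1}{\sqrt n}\left(R_n-\E[R_n]-\sum_{k=1}^r
2\Re\left(n^{\omega^k}\Xi_kv_k\right)\right)\dto
\mathcal N\left(0,\sum_{k=1}^{m-1}\frac{v_kv_k^*}{|2\lambda_k-1|}\right).
\]
All moments converge, and the limiting covariance matrix has rank $m-1$.
\end{thm}

\begin{thm}\label{thm2}
If $6\mid m$, then for suitable complex random variables $\Xi_1,\ldots,\Xi_r$,
\[
\frac{1}{\sqrt{n\log n}}\left(R_n-\E[R_n]-\sum_{k=1}^r
2\Re\left(n^{\omega^k}\Xi_kv_k\right)\right)\dto
\mathcal N\left(0,\,v_{m/6}v_{m/6}^*+v_{5m/6}v_{5m/6}^*\right).
\]
All moments converge, and the limiting covariance matrix has rank $2$.
\end{thm}

The proof in \cite{MN18} computes the mixed moments of the spectral components,
embeds the urn into a random binary search tree, and applies the contraction
method in the Zolotarev metric. A second proof is due to M\"uller \cite{Mu16}. It
covers a large class of balanced urns and rests on the martingale central limit
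theorem. Continuous-time versions have recently been derived by Kolesko,
Ko{\l}odziejska and Meiners \cite{KKM26} from their limit theorem for multi-type
Crump--Mode--Jagers processes.

The present paper reduces both theorems to sums of independent random variables.
The types in the urn become equally frequent, so a late draw agrees with high
probability with an independent uniform type. By Pythagoras' theorem, this alone
allows us to exchange the two in the residual. No rate of convergence is needed,
and no variance or covariance of the urn, conditional or not, has to be evaluated.
We use neither a martingale central limit theorem nor a contraction argument, and
we assume nothing from the theory of urns.

Several ingredients are taken from earlier work. The spectral coordinates are
those of \cite{Ja06,MN18}. Writing an urn as a weighted sum of martingale
differences is standard; Janson \cite{Ja25} bounds moments this way, and our
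Lemma~\ref{lem:sum} is a variant of his estimate. Martingale tail sums go back at
least to Heyde \cite{He77} and underlie the residuals in \cite{Mu16,MN18}. Zhang
and Hu \cite{ZH08} replace the noise of an urn by a Brownian motion, using a
strong approximation. The simplification here comes from making such a replacement
draw by draw, through the usual quantile coupling, and from summing the recursion
against plain powers rather than quotients of Gamma functions.

In Section~\ref{sec2} we state the approximation by independent variables and
deduce Theorems~\ref{thm1} and~\ref{thm2} from it. Section~\ref{sec3} proves the
approximation.

\section{Explanation of the result and outline of the proof}\label{sec2}

For $y\in\C^m$ let $u_k(y):=\sum_{t=0}^{m-1}\omega^{kt}y_t$. Fourier inversion
reads $y=\sum_{k=0}^{m-1}u_k(y)v_k$, and $u_0(R_n)=n+1$ is deterministic. For
$1\le k\le m-1$ we have $\lambda_k>\frac12$ exactly when $\min(k,m-k)\le r$, and
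$\lambda_k=\frac12$ exactly when $k\in\{m/6,5m/6\}$.

The picture behind the proof is that the noise of step $j$ enters $u_k(R_n)$ with
the factor $(n/j)^{\omega^k}$. If $\lambda_k>\frac12$, these factors are square
summable over all $j\ge1$, and the sum over both past and future steps is the
random periodic term. Subtracting it leaves the future steps with a minus sign.
Accordingly, for $1\le k\le m-1$ and $n,j\ge1$ we define the weights
\[
w^{(k)}_{n,j}:=
\begin{cases}
\phantom{-}(n/j)^{\omega^k}\,\mathbf 1_{\{j\le n\}}, & \lambda_k\le\frac12,\\[1mm]
-(n/j)^{\omega^k}\,\mathbf 1_{\{j>n\}}, & \lambda_k>\frac12,
\end{cases}
\qquad\text{and}\qquad
s_{n,k}:=\Big(\sum_{j\ge1}\big|w^{(k)}_{n,j}\big|^2\Big)^{1/2}.
\]
Comparing sums of $j^{-2\lambda_k}$ with integrals gives
\begin{equation}\label{weights}
s_{n,k}^2\sim
\begin{cases}
n/|2\lambda_k-1|, & \lambda_k\ne\frac12,\\
n\log n, & \lambda_k=\frac12,
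\end{cases}
\qquad\text{and hence}\qquad
\max_{j\ge1}\big|w^{(k)}_{n,j}\big|=\so(s_{n,k}),
\end{equation}
because the maximum is at most $\max(1,n^{\lambda_k})$ for $\lambda_k\le\frac12$
and at most $1$ otherwise. We write $\|\cdot\|_p$ for the $\mathrm L_p$-norm.

\begin{prop}\label{prop1}
The urn can be constructed jointly with independent random variables
$L_1,L_2,\ldots$, uniform on $\{1,\ldots,m\}$, such that the following holds for
$1\le k\le m-1$. If $\lambda_k>\frac12$, then $n^{-\omega^k}u_k(R_n-\E[R_n])$ has
a limit $\Xi_k$ in $\mathrm L_2$. Putting $\Xi_k:=0$ for $\lambda_k\le\frac12$ and
\[
X_{n,k}:=u_k(R_n-\E[R_n])-n^{\omega^k}\Xi_k,
\]
we have, as $n\to\infty$ and for every $2\le p<\infty$,
\[
\Big\|X_{n,k}-\sum_{j\ge1}w^{(k)}_{n,j}\,\omega^{kL_j}\Big\|_2=\so(s_{n,k})
\qquad\text{and}\qquad
\|X_{n,k}\|_p=\bo(s_{n,k}).
\]
\end{prop}

The $\Xi_k$ are functions of $(R_n)_{n\ge0}$ alone, so the choice of construction
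does not affect the theorems.

We use Lindeberg's theorem in the following form. For each $n$ let
$V_{n,1},V_{n,2},\ldots$ be independent centered random vectors in $\R^m$, with
norms bounded by a constant $\kappa_n$. If $\kappa_n\to0$ and
$\sum_j\Cov(V_{n,j})\to\Sigma$, then $\sum_jV_{n,j}\dto\mathcal N(0,\Sigma)$. For
finite rows see \cite[Theorems 27.2 and 29.4]{Bi95}. An infinite row can be cut
where the second moment of the remaining sum is below $1/n$.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Take constants $t_{n,k}=t_{n,m-k}>0$ such that
$s_{n,k}/t_{n,k}\to\sigma_k<\infty$, and set
\[
Z_n:=\sum_{k=1}^{m-1}\frac{X_{n,k}}{t_{n,k}}\,v_k,\qquad
V_{n,j}:=\sum_{k=1}^{m-1}\frac{w^{(k)}_{n,j}}{t_{n,k}}\,\omega^{kL_j}v_k .
\]
These vectors are real, as the terms $k$ and $m-k$ are complex conjugates. The
$V_{n,j}$, $j\ge1$, are independent and centered, and by (\ref{weights}) they tend
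to $0$ uniformly as $n\to\infty$. Since
$\E[\omega^{kL_j}\omega^{-\ell L_j}]=\mathbf 1_{\{k=\ell\}}$ for
$1\le k,\ell\le m-1$,
\[
\sum_{j\ge1}\Cov(V_{n,j})=\sum_{j\ge1}\E[V_{n,j}V_{n,j}^*]
=\sum_{k=1}^{m-1}\frac{s_{n,k}^2}{t_{n,k}^2}\,v_kv_k^*
\longrightarrow\sum_{k=1}^{m-1}\sigma_k^2\,v_kv_k^*=:\Sigma .
\]
By Proposition~\ref{prop1}, $Z_n-\sum_jV_{n,j}\to0$ in $\mathrm L_2$, and $(Z_n)$
is bounded in every $\mathrm L_p$. Lindeberg's theorem and uniform integrability
thus give
\begin{equation}\label{joint}
Z_n\dto\mathcal N(0,\Sigma)\quad\text{with convergence of all moments.}
\end{equation}
The $v_k$ are orthogonal, so the rank of $\Sigma$ is the number of nonzero
$\sigma_k$. Finally, Fourier inversion and $\Xi_{m-k}=\overline{\Xi_k}$ show that
\[
\sum_{k=1}^{m-1}X_{n,k}v_k
=R_n-\E[R_n]-\sum_{k=1}^r2\Re\left(n^{\omega^k}\Xi_kv_k\right).
\]
For $6\nmid m$ choose $t_{n,k}=\sqrt n$. Then $\sigma_k^2=1/|2\lambda_k-1|$ by
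(\ref{weights}), which is Theorem~\ref{thm1}. For $6\mid m$ choose
$t_{n,k}=\sqrt{n\log n}$. Then $\sigma_k=1$ for $k\in\{m/6,5m/6\}$ and
$\sigma_k=0$ otherwise, which is Theorem~\ref{thm2}.
\end{proof}

\noindent\textbf{Remark.} The choice $t_{n,k}=s_{n,k}$ in (\ref{joint}) shows that
the components $X_{n,k}$, $1\le k\le m/2$, each on its own scale, are
asymptotically normal and independent. This is the finer statement
\cite[Proposition 2.1]{MN18}.

\section{Proof of Proposition \ref{prop1}}\label{sec3}

We generate the urn from independent random variables $U_1,U_2,\ldots$, uniform on
$[0,1)$, and let $\F_j:=\sigma(U_1,\ldots,U_j)$. Before step $j$, sort the $j$
balls by type, give each a subinterval of $[0,1)$ of length $1/j$, and pick the
ball whose interval contains $U_j$. With
$F_j(t):=(R_{j-1,0}+\cdots+R_{j-1,t-1})/j$, the added ball then has type
\[
K_j:=1+\#\{1\le t<m: F_j(t)\le U_j\}.
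\]
The same rule for an urn with equally frequent types defines
\[
L_j:=1+\#\{1\le t<m: t/m\le U_j\}.
\]
Thus $L_j$ is uniform on $\{1,\ldots,m\}$, $\F_j$-measurable and independent of
$\F_{j-1}$.

Fix $1\le k\le m-1$ and abbreviate $z:=\omega^k$, $\lambda:=\lambda_k<1$ and
$Y_n:=u_k(R_n)$. Constants $C$ depend only on $m$, constants $C_p$ also on $p$.

\subsection{Summing the recursion}

Let $x_1:=Y_1$ and $x_j:=Y_j-(1-1/j)^{-z}\,Y_{j-1}$ for $j\ge2$. Then
$j^{-z}x_j=j^{-z}Y_j-(j-1)^{-z}Y_{j-1}$ for $j\ge 2$, and telescoping gives
\begin{equation}\label{tele}
Y_n=\sum_{j=1}^n(n/j)^z\,x_j .
\end{equation}
By the rules of the urn, $Y_j-Y_{j-1}=z^{K_j}$ and
$\E[z^{K_j}\mid\F_{j-1}]=zY_{j-1}/j$. Since $(1-1/j)^{-z}=1+z/j+\bo(j^{-2})$ and
$|Y_{j-1}|\le j$, it follows that for all $j\ge1$
\begin{equation}\label{split}
x_j=d_j+\varepsilon_j,\qquad\text{where}\quad
d_j:=z^{K_j}-\E[z^{K_j}\mid\F_{j-1}]
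\quad\text{and}\quad|\varepsilon_j|\le C/j .
\end{equation}

\begin{lem}\label{lem:sum}
Let $(a_j)$ be a square summable complex sequence and $2\le p<\infty$. Then
$\sum_ja_jx_j$ converges in $\mathrm L_p$, and
$\|\sum_ja_jx_j\|_p\le C_p(\sum_j|a_j|^2)^{1/2}$.
\end{lem}

\begin{proof}
It suffices to prove the bound for finite sums, since it then shows that the
partial sums form a Cauchy sequence. For $\sum_ja_j\varepsilon_j$ it is the
Cauchy--Schwarz inequality. For $\sum_ja_jd_j$ and $p=2$ it holds because the
$d_j$ are orthogonal and $|d_j|\le2$. Larger $p$ are needed only for the
convergence of moments. For these, use the Azuma--Hoeffding inequality
\cite{Az67}: real martingale differences $D_j$ with $|D_j|\le c_j$ satisfy
$\Prob(|\sum_jD_j|\ge t)\le2\exp(-t^2/(2\sum_jc_j^2))$ for $t>0$. Apply it to the
real and imaginary parts of $a_jd_j$ with $c_j=2|a_j|$, and integrate against
$pt^{p-1}\,dt$.
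\end{proof}

\subsection{Coupling with independent draws}

\begin{lem}\label{lem:couple}
As $j\to\infty$, we have $q_j:=\Prob(K_j\ne L_j)\to0$.
\end{lem}

\begin{proof}
By (\ref{tele}), Lemma~\ref{lem:sum} and dominated convergence,
\[
\frac{\|Y_n\|_2^2}{n^2}\le C\sum_{j=1}^n\frac1{j^2}
\left(\frac jn\right)^{2-2\lambda}\longrightarrow0 .
\]
This holds for every $1\le k\le m-1$, so
$R_n/(n+1)\to v_0=(1/m,\ldots,1/m)^t$ in $\mathrm L_2$. If $K_j\ne L_j$, then
$U_j$ lies between $F_j(t)$ and $t/m$ for some $t$. As $U_j$ is independent of
$F_j$, we get $q_j\le\sum_{t=1}^{m-1}\E|F_j(t)-t/m|\to0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
If $\lambda>\frac12$, the sequence $(j^{-z})$ is square summable. By (\ref{tele})
and Lemma~\ref{lem:sum}, $n^{-z}Y_n$ then converges in $\mathrm L_2$ to
$W:=\sum_{j\ge1}j^{-z}x_j$. If $\lambda\le\frac12$, put $W:=0$. In both cases
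$\Xi_k=W-\E[W]$, and (\ref{tele}) becomes
$Y_n-n^zW=\sum_{j\ge1}w^{(k)}_{n,j}x_j$. Hence
\[
\frac{X_{n,k}}{s_{n,k}}=T_n-\E[T_n],\qquad\text{where}\quad
T_n:=\sum_{j\ge1}a_{n,j}x_j,\quad a_{n,j}:=\frac{w^{(k)}_{n,j}}{s_{n,k}} .
\]
Since $\sum_j|a_{n,j}|^2=1$, Lemma~\ref{lem:sum} gives the bound on
$\|X_{n,k}\|_p$.

It remains to compare $T_n$ with $S_n:=\sum_{j\ge1}a_{n,j}z^{L_j}$. We have
$\E[z^{L_j}\mid\F_{j-1}]=0$, so
\[
d_j-z^{L_j}=\big(z^{K_j}-z^{L_j}\big)-\E\big[z^{K_j}-z^{L_j}\mid\F_{j-1}\big].
\]
These variables are martingale differences, hence orthogonal, and their squared
$\mathrm L_2$-norms are at most $\E|z^{K_j}-z^{L_j}|^2\le4q_j$. Pythagoras'
theorem and (\ref{split}) yield
\[
\|T_n-S_n\|_2\le2\Big(\sum_{j\ge1}|a_{n,j}|^2q_j\Big)^{1/2}
+C\sum_{j\ge1}\frac{|a_{n,j}|}{j}.
\]
For fixed $N$, the terms with $j\le N$ tend to $0$ by (\ref{weights}). Using
$\sum_j|a_{n,j}|^2=1$ and the Cauchy--Schwarz inequality for the others, we obtain
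\[
\limsup_{n\to\infty}\|T_n-S_n\|_2\le2\sup_{j>N}\sqrt{q_j}
+C\Big(\sum_{j>N}j^{-2}\Big)^{1/2}.
\]
By Lemma~\ref{lem:couple} the right hand side tends to $0$ as $N\to\infty$.
Finally, $\E[S_n]=0$ and centering does not increase the $\mathrm L_2$-norm, so
$\|X_{n,k}/s_{n,k}-S_n\|_2\le\|T_n-S_n\|_2\to0$.
\end{proof}

\end{document}
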